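\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Syz}{Syz}
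\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title[The solvent threshold]{The solvent threshold in the crystallographic phase retrieval problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the electron density of a crystal is determined by its diffraction amplitudes when the data do not resolve atoms but part of the unit cell is filled with featureless solvent. A classical count of equations and unknowns predicts uniqueness when the solvent occupies more than half of the cell. Our main result proves this prediction for atoms placed at random in an asymmetric envelope made of voxels. Above $50\%$ solvent, the amplitudes, the flatness of the solvent and the histogram of the density determine the density map up to translation and inversion. The envelope need not be known, there may be far fewer measurements than atoms, and the result is stable under errors whose relative size does not depend on the number of atoms. Below $50\%$ solvent, uniqueness fails even for exact amplitudes once the density has an arbitrarily weak Gaussian component. The proof rests on an exact uniqueness theorem for stationary complex Gaussian fields on $\Z^d$.
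\end{abstract}

\maketitle

\section{Introduction}

An X-ray diffraction experiment measures the magnitudes of the Fourier coefficients of a periodic density. These do not determine the density without prior information. In the mathematical literature the prior is usually sparsity, either in the standard basis \cite{BE,GR,ZZ} or in a generic basis \cite{ES}. Edidin and Suresh \cite{ES} proved that a generic vector in $\R^N$ which is about $N/2$-sparse in a generic basis is determined by its power spectrum. Thus, for a generic basis, counting equations and unknowns gives the right answer.

At the resolution of a typical experiment, a protein crystal is not a sparse collection of peaks, and its natural basis is not generic. What is known is that the molecule fills a connected region of the unit cell, its \emph{envelope}, and that the rest of the cell holds solvent of nearly constant density. The same count then predicts that the phases are determined when the solvent content exceeds $50\%$. Counts of this kind go back to Sayre, Crowther and Bricogne \cite{Sayre,Crowther,Bricogne}, and the prediction is developed in \cite{MSC,EM,MA}. It guides the algorithms which now phase crystals of high solvent content directly \cite{HS,KM}.

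Our purpose is to prove the $50\%$ rule in the standard statistical model of crystallography, in which the atoms are placed at random in the envelope. We know of no earlier proof.

\subsection{Statement of the main result}

Fix $d\ge 2$ and let $\T^d=\R^d/\Z^d$ be the unit cell. For $k\in\Z^d$ and $t\in\T^d$ write $e_k(t)=e_t(k)=e^{2\pi i k\cdot t}$. We use $|D|$ for the volume of a set, or for its cardinality if it is finite.

Fix an integer $m$, as large as we like, and cut $\T^d$ into $m^d$ closed cubes. A \emph{mask} is a non-empty union of these cubes whose interior is connected. A mask may wrap around the torus in every direction, as the envelope of a real crystal does. A mask $\Omega$ is \emph{asymmetric} if the identity is the only map $t\mapsto \pm t+a$ which carries $\Omega$ to itself.

The reflections at resolution $R$ are indexed by
$$B=\{k\in\Z^d : 0<|k|\le R\},\qquad N=|B|.$$
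Fix a mask $\Omega$ and constants $\lambda>0$ and $\tau\ge0$. Let $\{t_j\}$ be a Poisson process of intensity $\lambda N$ on $\Omega$, and let $W$ be an independent real white noise on $\Omega$. The normalized density of the crystal is
$$\mu=\frac{1}{\sqrt{\lambda N}}\Big(\sum_j\delta_{t_j}-\lambda N\,1_\Omega\Big)+\tau W .$$
Its \emph{structure factors} and its \emph{map} are
$$F(k)=\int e_k\,d\mu,\qquad f=N^{-1/2}\sum_{k\in B}F(k)e_{-k}.$$
The map lies in the space $\cP_R$ of real trigonometric polynomials with frequencies in $B$, and $\|f\|_2^2\to(1+\tau^2)|\Omega|$ in probability as $R\to\infty$. For a function $G$ on $B$ we put $\|G\|_B^2=N^{-1}\sum_{k\in B}|G(k)|^2$.

\begin{definition}\label{def.solution}
A function $g=N^{-1/2}\sum_{k\in B}G(k)e_{-k}\in\cP_R$ is a \emph{$\sigma$-solution} for $f$ if it satisfies the following conditions.
\begin{itemize}
\item[(a)] (Amplitudes) $\big\||G|-|F|\big\|_B\le\sigma$.
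\item[(b)] (Flat solvent) $\|g\|_{L^2(\T^d\setminus\Omega')}\le\sigma$ for some mask $\Omega'$ with $|\Omega'|\le|\Omega|$.
\item[(c)] (Histogram) $|\int\psi(g)-\int\psi(f)|\le\sigma$ for every $1$-Lipschitz $\psi\colon\R\to\R$.
\end{itemize}
\end{definition}

Translation and inversion are the trivial ambiguities of the problem, so we measure the error by
$$\dist(f,g)=\min_{a\in\T^d,\ \pm}\|g-f(\pm\,\cdot+a)\|_2 .$$

\begin{theorem}\label{thm.real}
Let $d\ge2$ and let $\Omega$ be an asymmetric mask.
\begin{itemize}
\item[(i)] Suppose $|\Omega|<1/2$. For every $\eps>0$ there is a $\sigma>0$ such that, with probability tending to one as $R\to\infty$, every $\sigma$-solution $g$ satisfies $\dist(f,g)<\eps$.
\item[(ii)] Suppose $|\Omega|>1/2$ and $\tau>0$. For every $\eta>0$ there is an $\eps>0$ with the following property. For every $\sigma>0$ and all large $R$, with probability at least $1-\eta$ there is a $\sigma$-solution $g$ with $|G|=|F|$, $\Omega'=\Omega$ and $\dist(f,g)\ge\eps$.
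\end{itemize}
\end{theorem}

\begin{remark}
There are $N/2$ independent amplitudes and about $\lambda|\Omega|N$ atoms. Since $\lambda$ is arbitrary, part (i) applies when the atoms outnumber the measurements by any fixed factor. The tolerance $\sigma$ does not depend on $R$, so the amplitudes may carry adversarial errors of a fixed relative size. Condition (b) refers to the true envelope only through its volume.
\end{remark}

\begin{remark}
Some condition like (c) is needed for stability. Multiplying $F(k)$ by a slowly varying phase such as $\exp(ik_1^3/R^3)$ preserves the amplitudes and moves density only over distances of order $1/R$. It therefore keeps the solvent almost flat while it scrambles the map. Related instabilities are studied in \cite{BEGM}. Proposition~\ref{prop.reduction} shows that slowly varying phases are the only non-trivial ambiguity left by (a) and (b). We use (c) only through one truncated third moment, whose value is predicted by the model.
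\end{remark}

\begin{remark}
The theorem concerns uniqueness and stability. It gives neither an efficient algorithm nor an explicit value of $\sigma$. Part (i) includes the purely atomic model $\tau=0$. Part (ii) is proved for every $\tau>0$, however small, but not for $\tau=0$.
\end{remark}

\subsubsection{Comparison of Theorem~\ref{thm.real} with earlier uniqueness theorems}
The theorem of \cite{ES}, its extension to semi-algebraic priors \cite{BDES}, and the stability theory of \cite{ABDE} concern priors in general position. They do not decide whether a given physical prior is in general position. For the standard basis, Bendory and Edidin \cite{BE} conjectured generic uniqueness up to sparsity about $N/2$. Ghosh and Rigollet \cite{GR} and, very recently, Zhang and Zhang \cite{ZZ} proved stability results for supports of vanishing density. In \cite{ZZ} these are local up to sparsity $N^{1-\eps}$, and global for non-negative signals up to sparsity of order $\sqrt N$. The classical theorems on multidimensional phase retrieval \cite{BS,Hayes} use the aperiodic auto-correlation. The Bragg reflections supply it directly only when the difference set of the envelope does not overlap its lattice translates, and by the Brunn--Minkowski inequality this forces $|\Omega|\le 2^{-d}$. In three dimensions that means at least $87.5\%$ solvent.

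\subsection{Physical motivation}
Randomly placed atoms have been the basic model for structure factor statistics since Wilson \cite{Wilson}. Dividing the data by the atomic form factor reduces equal atoms to point atoms. Subtracting $\lambda N1_\Omega$ amounts to giving the solvent the same mean density as the molecule, so the envelope does not provide a reference wave. The term $\tau W$ is the limiting contribution of a large number of weak scatterers.

Conditions (b) and (c) are the constraints of solvent flattening \cite{Wang} and histogram matching \cite{ZM}. He and Su \cite{HS} and Kingston and Millane \cite{KM} phase crystals of high solvent content by searching for a map and an envelope which satisfy constraints of the form (a)--(c). Theorem~\ref{thm.real}(i) says that in our model any map found by such a search is close to the true one.

\subsection{Phase retrieval for stationary fields}
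Near a typical reflection, the structure factors look like a stationary complex Gaussian field. For a Borel set $D\subset\T^d$ let
$$X_D(k)=\int_De_k\,dW_\C,\qquad k\in\Z^d,$$
where $W_\C$ is standard circular complex white noise. If $Y$ is any square integrable stationary field on $\Z^d$, its \emph{spectral measure} $\nu$ is defined by $\E\,Y(k)\ov{Y(0)}=\int e_k\,d\nu$, and its \emph{spectrum} is the support of $\nu$. For such fields we obtain exact uniqueness.

\begin{theorem}\label{thm.complex}
Let $d\ge2$, let $\Omega$ be an asymmetric mask with $|\Omega|<1/2$, and let $X=X_\Omega$. Let $Y$ be jointly stationary with $X$, with spectrum contained in a mask $\Omega'$ such that $|\Omega'|\le|\Omega|$. If $|Y|=|X|$ almost surely, then there are a point $a\in\T^d$ and a random unimodular constant $c$ such that either
\begin{itemize}
\item[(i)] $\Omega'=a+\Omega$ and $Y=c\,e_aX$ almost surely, or
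\item[(ii)] $\Omega'=a-\Omega$ and $Y=c\,e_a\ov X$ almost surely.
\end{itemize}
\end{theorem}

The field $Y$ is not assumed to be Gaussian. Since the problem is infinite dimensional, we replace the dimension of a variety by von Neumann dimension. A covering argument first shows that the tangent space to the set of intensities at $Y$ is contained in the tangent space at $X$. This is a stationary analogue of the argument with Sard's theorem which Connelly \cite{Connelly} used for generic global rigidity. It exploits the fact that the information dimension of a Gaussian process is governed by the volume of its spectrum (cf.\ \cite{GK}). The containment gives many linear relations $Yp'=Xp+\ov Xq$. We then show that translating the spectra of $p',p,q$ through a distance $\eps$ preserves these relations, apart from a set of dimension $O(\eps^d)$. For $d\ge2$ the losses along a path add up to zero, and this forces $Y$ to be a trivial transform of $X$.

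To deduce Theorem~\ref{thm.real}(i) we must align the constants $c$ attached to different regions of $B$. We do this with the third moment of the map, following Cochran's principle \cite{Cochran} that the correct phases make $\int f^3$ large.

\section{Background on von Neumann dimension}\label{sec.background}

Let $\Z^d$ act on a probability space by measure preserving maps $\theta^j$. A \emph{stationary field} is a random sequence with $X(k)=X(0)\circ\theta^k$. Fields are \emph{jointly stationary} if they are stationary for the same action. A \emph{stationary operator} is an essentially bounded random operator $A\colon\ell^2(\Z^d)^r\to\ell^2(\Z^d)^{r'}$ whose matrix satisfies $A(k+j,l+j)=A(k,l)\circ\theta^j$. For $r=r'$ these operators form a von Neumann algebra with the faithful normal finite trace $\Tr A=\E\tr A(0,0)$.

A random closed subspace is \emph{stationary} if its orthogonal projection is stationary, and its \emph{dimension} is the trace of that projection. This is the number of complex degrees of freedom per lattice site. The \emph{rank} of $A$ is the dimension of the closure of its range. We use the following standard properties; see \cite[Chapter V]{Takesaki} and \cite[Section 1.1]{Lueck}.

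\begin{proposition}\label{prop.dim}
Let $\LL,\LL'$ be stationary subspaces and let $A$ be a stationary operator.
\begin{itemize}
\item[(i)] If $\LL\subset\LL'$ then $\dim\LL\le\dim\LL'$, with equality only if $\LL=\LL'$ almost surely.
\item[(ii)] $\dim\ov{\LL+\LL'}+\dim(\LL\cap\LL')=\dim\LL+\dim\LL'$.
\item[(iii)] $\dim\LL=\dim(\LL\cap\ker A)+\dim\ov{A\LL}$.
\item[(iv)] $\Tr\exp(-tA^*A)$ decreases to $\dim\ker A$ as $t\to\infty$.
\end{itemize}
\end{proposition}

For a Borel set $D\subset\T^d$ let $\HH(D)\subset\ell^2(\Z^d)$ consist of the sequences $k\mapsto\int_De_k\varphi$ with $\varphi\in L^2(D)$. Then $\dim\HH(D)=|D|$, the complex conjugate of $\HH(D)$ is $\HH(-D)$, and $e_a\HH(D)=\HH(D+a)$. Products of sequences are always taken pointwise. Multiplication by $e_a$ carries any stationary subspace to a stationary subspace of the same dimension, because it multiplies the matrix of the projection by $e_a(k-l)$.

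For jointly stationary fields $x,\tilde x$ define the space of \emph{syzygies}
$$\Syz(x,\tilde x;D)=\{(p,q)\in\HH(-D)\oplus\HH(D) : xp+\tilde xq=0\}.$$
Dividing the equation by $w=1+|x|+|\tilde x|$ shows that this is a stationary subspace. Its dimension depends only on the law of $(x,\tilde x)$. The next two lemmas allow us to bound this dimension by specialization.

\begin{lemma}\label{lem.semicont}
If $(x_n,\tilde x_n)$ converges in law to $(x,\tilde x)$, then
$$\limsup_n\dim\Syz(x_n,\tilde x_n;D)\le\dim\Syz(x,\tilde x;D).$$
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $\HH(-D)\oplus\HH(D)$. The syzygies form the kernel of
$$A(p,q)=\big((xp+\tilde xq)/w,\ (1-P)(p,q)\big).$$
Define $A_n$ in the same way. Uniformly bounded multipliers which converge pointwise converge strongly, and so do their adjoints. Hence $\Tr\exp(-tA^*A)$ is the expectation of a bounded function of $(x,\tilde x)$ which is continuous in the product topology. It follows that $\limsup\dim\ker A_n\le\Tr\exp(-tA^*A)$. Now let $t\to\infty$.
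\end{proof}

\begin{lemma}\label{lem.pencil}
Let $A(z)=A_0+zA_1+z^2A_2$, where the $A_j$ are stationary operators. If $\rank A(z)\le r$ for infinitely many $z\in\C$, then $\rank A_0\le r$.
\end{lemma}

\begin{proof}
Consider the stationary operator sending $(v_0,\dots,v_{n-1})$ to the $n+2$ coefficients of the polynomial $A(z)\sum_jv_jz^j$. The first non-zero entry of a vector in its kernel lies in $\ker A_0$. So its kernel has dimension at most $n\dim\ker A_0$, and its rank is at least $n\rank A_0$. On the other hand, the polynomial is determined by its values at $n+2$ points where $\rank A(z)\le r$. Thus $n\rank A_0\le(n+2)r$ for every $n$.
\end{proof}

\section{Reduction to the case of stationary fields}\label{sec.reduction}

In this section we assume Theorem~\ref{thm.complex} and determine what conditions (a) and (b) imply. The phrase \emph{with high probability} means with probability tending to one as $R\to\infty$.

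\subsection{Local statistics of the structure factors}
A \emph{phase function} is a function $u\colon B\to S^1$ with $u(-k)=\ov{u(k)}$. We put
$$K_u=N^{-1/2}\sum_{k\in B}u(k)e_k,\qquad f_u(t)=N^{-1/2}\sum_{k\in B}u(k)F(k)e_{-k}(t)=\int K_u(s-t)\,d\mu(s).$$
The kernel $K_u$ is real, with $\|K_u\|_2=1$ and $\|K_u\|_\infty\le\sqrt N$. We write $K=K_1$, so that $f=f_1$.

If $\varphi$ is bounded and real, then $\int\varphi\,d\mu$ has mean zero and cumulants
\begin{equation}\label{eq.cumulants}
\kappa_2=(1+\tau^2)\int_\Omega\varphi^2,\qquad \kappa_j=(\lambda N)^{1-j/2}\int_\Omega\varphi^j\quad(j\ge3).
\end{equation}
Consequently, if $\varphi$ takes values in $\cP_R$ and $\Sigma$ is the covariance of $\int\varphi\,d\mu$, then
\begin{equation}\label{eq.variance}
\Var\Big\|\int\varphi\,d\mu\Big\|_2^2=2\tr\Sigma^2+\frac1{\lambda N}\int_\Omega\|\varphi(s)\|_2^4\,ds .
\end{equation}
This is $O(1/N)$ whenever $\sup_s\|\varphi(s)\|_2=O(1)$ and $\|\Sigma\|=O(1/N)$.

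\begin{lemma}\label{lem.local}
The following limits hold in probability as $R\to\infty$.
\begin{itemize}
\item[(i)] $\|F\|_B^2\to(1+\tau^2)|\Omega|$ and $\|f\|_{L^2(\T^d\setminus\Omega)}\to0$.
\item[(ii)] The empirical law $N^{-1}\sum_{k\in B}\delta_{F(k+\cdot)}$ converges weakly to the law of $\sqrt{1+\tau^2}\,X_\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
The first limit follows from \eqref{eq.variance} with $\varphi(s)=K(s-\cdot)$. Every Fourier coefficient of $K^2$ tends to $1$, so $K^2$ is an approximate identity. Since $\E f(t)^2=(1+\tau^2)\int_\Omega K(s-t)^2ds$, the second limit follows.

For (ii), let $k,k'$ be independent and uniform in $B$. Then $2k$, $2k'$ and $k\pm k'$ tend to infinity in probability. By \eqref{eq.cumulants} and the Riemann--Lebesgue lemma, the pair $(F(k+\cdot),F(k'+\cdot))$ converges in law to two independent copies of $\sqrt{1+\tau^2}\,X_\Omega$. So the empirical average of a bounded continuous function has the required limiting mean, and its variance tends to zero.
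\end{proof}

\subsection{Recovery up to a slowly varying phase}

\begin{proposition}\label{prop.reduction}
Let $\Omega$ be an asymmetric mask with $|\Omega|<1/2$. For every $\gamma>0$ there are a $\sigma>0$ and deterministic sets $\cU_R$ of phase functions, with $1\in\cU_R$ and $|\cU_R|\le e^{\gamma N}$ for large $R$, such that the following holds with high probability. Every $g\in\cP_R$ satisfying \textup{(a)} and \textup{(b)} has $\dist(f_u,g)\le\gamma$ for some $u\in\cU_R$.
\end{proposition}

\begin{proof}
There are finitely many masks, so we may fix $\Omega'$. If $\Omega'=a\pm\Omega$, we translate or invert $g$ and assume that $\Omega'=\Omega$. In this proof we set $F=G=0$ outside $B$, which does not affect Lemma~\ref{lem.local}. For an integer $\ell$ put
$$\Delta_\ell(F,G)=\frac1N\sum_{k\in\Z^d}\ \min_{|c|=1}\ \ell^{-d}\sum_{h\in\{1,\dots,\ell\}^d}|G(k+h)-cF(k+h)|^2 .$$
We claim that for all $\ell$ and all $\beta>0$ there is a $\sigma>0$ such that, with high probability, (a) and (b) imply $\Delta_\ell(F,G)\le\beta$.

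Suppose not. Then we can choose $\sigma_j\to0$, $R_j\to\infty$ and deterministic pairs $(F_j,G_j)$ which satisfy (a), (b) and $\Delta_\ell(F_j,G_j)>\beta$, and along which the limits of Lemma~\ref{lem.local} hold. The joint empirical laws of $(F_j(k+\cdot),G_j(k+\cdot))$, $k\in B$, are tight. Along a subsequence they converge to the law of a stationary pair $\sqrt{1+\tau^2}\,(X,Y)$, where $X$ has the law of $X_\Omega$. Condition (a) gives $|Y|=|X|$.

Both $\|F_j\|_B^2$ and $\|G_j\|_B^2$ converge to the second moment of the limit. Hence $|F_j|^2$ and $|G_j|^2$ are uniformly integrable on $B$. Therefore empirical averages converge for all continuous functions of finitely many coordinates with at most quadratic growth, and any $o(N)$ sites are negligible. Since
$$\int e_hg_j^2=\frac1N\sum_kG_j(k+h)\ov{G_j(k)},$$
the measures $g_j^2\,dt$ converge weakly to $1+\tau^2$ times the spectral measure of $Y$. By (b), the spectrum of $Y$ lies in $\Omega'$. Theorem~\ref{thm.complex}, our normalization of $\Omega'$ and the asymmetry of $\Omega$ now give $Y=cX$. Thus $\Delta_\ell(F_j,G_j)\to0$. This contradiction proves the claim.

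The quantity $\Delta_\ell(F,G)$ is an average over the $\ell^d$ translates of the standard tiling of $\Z^d$ by cubes of side $\ell$. So for one of these tilings there is a unimodular $u$, constant on each cube, with $\|G-uF\|_B\le\sqrt\beta$. Round the values of $u$ to $q$-th roots of unity. Then keep $u$ on a fixed half of $B$ and extend it by $u(-k)=\ov{u(k)}$. Since $F$ and $G$ have this same symmetry, we obtain a phase function with
$$\|g-f_u\|_2\le\sqrt2\,\big(\sqrt\beta+\pi\|F\|_B/q\big).$$
For large $R$, at most $\ell^dq^{2N/\ell^d}$ phase functions can be produced from tilings in this way, and $u=1$ is one of them. We choose $\beta$ small and $q$ large, then $\ell$ large, and finally $\sigma$.
\end{proof}

\section{Phase retrieval for complex stationary fields -- proof of Theorem~\ref{thm.complex}}\label{sec.complex}

Throughout this section $\Omega$ is an asymmetric mask with $|\Omega|<1/2$, and $X=X_\Omega$. We write $\Omega_\eps=\Omega+[-\eps,\eps]^d$.

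\subsection{Syzygies on a finite grid}
Let $\Gamma$ be a finite abelian group. We regard each $v\in\Gamma$ as a function $e_v$ on the dual group $\widehat\Gamma$. The following lemma uses the stabilizer method familiar from Kneser's theorem and its version for products of linear codes \cite{MZ}.

\begin{lemma}\label{lem.finite}
Let $V\subset\Gamma$ be non-empty and suppose that
\begin{equation}\label{eq.aperiodic}
2\big(|V+H|-|V|\big)\ge|H|\qquad\text{for every non-trivial subgroup }H\subset\Gamma.
\end{equation}
Let $L=\operatorname{span}(e_v : v\in V)$ and $\tilde L=\operatorname{span}(e_{-v} : v\in V)$. For generic $(x,\tilde x)\in L\times\tilde L$, the only solutions $(p,q)\in\tilde L\times L$ of $xp+\tilde xq=0$ are the multiples of $(\tilde x,-x)$.
\end{lemma}

\begin{proof}
First let $L,\tilde L$ be any two spaces of functions on a finite set. Suppose that $x\in L$ and $\tilde x\in\tilde L$ vanish nowhere, and that $T=x\tilde L+\tilde xL$ has the largest possible dimension. Every solution has the form $(p,q)=(u\tilde x,-ux)$ for some function $u$. If $M_0$ has maximal rank in a linear space of matrices, then every matrix in that space maps $\ker M_0$ into the image of $M_0$. Applying this to the maps $(p,q)\mapsto yp-\tilde yq$ gives $u(y\tilde x+\tilde yx)\in T$ for all $(y,\tilde y)\in L\times\tilde L$. In other words, $uT\subset T$.

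The functions $u$ with $uT\subset T$ form a unital algebra. They are therefore the functions which are constant on the blocks of a partition. This is the finest partition for which $T$ is the direct sum of its restrictions to the blocks. If there is only one block, then every solution has $u$ constant, and $\dim T=\dim L+\dim\tilde L-1$.

Now return to the spaces in the statement. On the open set where $\dim T$ is maximal, the condition $1_CT\subset T$ is Zariski closed for each $C\subset\widehat\Gamma$. So the partition is the same for all generic $(x,\tilde x)$. Translations of $\widehat\Gamma$ preserve $L$ and $\tilde L$, and hence they preserve this partition. Its blocks are thus the $|H|$ cosets of the annihilator of a subgroup $H\subset\Gamma$.

The restrictions of $L$ and $\tilde L$ to a block both have dimension $|V+H|/|H|$. The restrictions of $x$ and $\tilde x$ are generic, and the restriction of $T$ does not split further. Applying the first two paragraphs on each block, we obtain
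$$2|V+H|-|H|=\dim T\le2|V|-1 .$$
By \eqref{eq.aperiodic}, $H$ is trivial. So there is only one block.
\end{proof}

\begin{lemma}\label{lem.grid}
Let $M$ be a sufficiently large multiple of $m$ and let $\Gamma=M^{-1}\Z^d/\Z^d$. Then $V=\Omega\cap\Gamma$ satisfies \eqref{eq.aperiodic}.
\end{lemma}

\begin{proof}
By asymmetry and compactness there is a $c>0$ such that $|(\Omega+a)\setminus\Omega|\ge2c$ whenever some coordinate of $a$ is at distance at least $1/3$ from $\Z$. Every non-trivial subgroup $H$ contains such a point. Only $O(M^{d-1})$ grid points lie on $\partial\Omega$, so for large $M$ we get $|V+H|-|V|\ge c|\Gamma|$. This proves \eqref{eq.aperiodic} when $|H|\le2c|\Gamma|$.

Otherwise $H$ has index $j<1/(2c)$. It then contains $j\Gamma$, which is a grid of mesh at most $j/M$. For large $M$ it follows that $V+H=\Gamma$, and \eqref{eq.aperiodic} holds because $|V|\le|\Gamma|/2$.
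\end{proof}

\subsection{Syzygies of the Gaussian field}
Formally, each $h\in\HH([-\eps,\eps]^d)$ gives a syzygy $(\ov Xh,-Xh)$ for the set $\Omega_\eps$. The next result says that these account for the whole dimension. The point is that $(2\eps)^d$ is much smaller than $|\Omega_\eps\setminus\Omega|$, which has order $\eps$.

\begin{proposition}\label{prop.syzygy}
For all small $\eps>0$ we have $\dim\Syz(X,\ov X;\Omega_\eps)\le(2\eps)^d$. In particular, $\Syz(X,\ov X;\Omega)=0$.
\end{proposition}

\begin{proof}
Take $M,\Gamma,V$ from Lemma~\ref{lem.grid}, and let $\eps<1/(2M)$. We first prove the bound for the periodic stationary fields
$$x=\sum_{v\in V}\zeta_ve_v,\qquad\tilde x=\sum_{v\in V}\tilde\zeta_ve_{-v},$$
whose coefficients are independent standard complex Gaussians. Almost surely all coefficients are non-zero and the conclusion of Lemma~\ref{lem.finite} holds.

Let $Q=[-\frac1{2M},\frac1{2M}]^d$. If $q(k)=\int e_k\varphi$, then
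$$q=\int_Qe_\xi\,q_\xi\,d\xi,\qquad q_\xi=\sum_{v\in\Gamma}\varphi(\xi+v)e_v .$$
Multiplication by $x$ or $\tilde x$ acts separately on each fiber $\xi$. The dimension of $\Syz(x,\tilde x;\Omega_\eps)$ is therefore the expected integral over $Q$ of the ordinary dimensions of its fibers.

If $v\in\Gamma$ and $\xi+v\in\Omega_\eps$, then the $\ell^\infty$-distance from $v$ to $\Omega$ is less than $1/M$, so $v\in V$. Thus $q_\xi\in L$, and in the same way $p_\xi\in\tilde L$. By Lemma~\ref{lem.finite}, each fiber has dimension at most one, and it is non-zero only if $\xi+V\subset\Omega_\eps$.

Suppose that this inclusion holds and that $\xi_j>\eps$ for some $j$. For each $v\in V$ there is then a point $t\in\Omega$ with $\|t-v\|_\infty<1/M$ and $t_j>v_j$. A cube of the grid $\Gamma$ which contains $t$ and lies in $\Omega$ has among its vertices both $v$ and the next grid point in the $j$-th direction. Hence $V$ is invariant under a non-zero translation, contrary to \eqref{eq.aperiodic}. The case $\xi_j<-\eps$ is the same. So the fiber vanishes unless $\xi\in[-\eps,\eps]^d$, and
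\begin{equation}\label{eq.periodic}
\dim\Syz(x,\tilde x;\Omega_\eps)\le(2\eps)^d .
\end{equation}

We now degenerate $(X,\ov X)$ to $(x,\tilde x)$. Partition $\Omega$ into Borel sets $D,D',D''$. For $|z|=1$ the field $X^z=z^{-1}X_D+X_{D''}+zX_{D'}$ has the same law as $X$, and
$$zX^z=X_D+zX_{D''}+z^2X_{D'},\qquad z\ov{X^z}=\ov{X_{D'}}+z\ov{X_{D''}}+z^2\ov{X_D}.$$
The syzygy equation for this pair is quadratic in $z$, and its coefficients are bounded after division by $1+|X_D|+|X_{D'}|+|X_{D''}|$. Lemma~\ref{lem.pencil} gives
$$\dim\Syz(X,\ov X;\Omega_\eps)\le\dim\Syz(X_D,\ov{X_{D'}};\Omega_\eps).$$
Let each of $D$ and $D'$ consist of one set of volume $\delta$ near each point of $V$, with these sets shrinking to the points as $\delta\to0$. Then $\delta^{-1/2}(X_D,\ov{X_{D'}})$ converges in law to $(x,\tilde x)$. The proposition follows from Lemma~\ref{lem.semicont} and \eqref{eq.periodic}.
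\end{proof}

\subsection{The tangent space of a pair of solutions}
Let $Y$ and $\Omega'$ be as in Theorem~\ref{thm.complex}. The complexified linearization of the equation $|X|^2=|Y|^2$ defines the stationary subspace
$$\cS=\big\{(q,p,q',p')\in\HH(\Omega)\oplus\HH(-\Omega)\oplus\HH(\Omega')\oplus\HH(-\Omega') : \ov Xq+Xp=\ov Yq'+Yp'\big\}.$$
We cannot differentiate $Y$ with respect to $X$. Instead we show that $\cS$ must be large enough to carry all the degrees of freedom of $X$.

\begin{proposition}\label{prop.tangent}
$\dim\cS\ge2|\Omega|$.
\end{proposition}

\begin{proof}
Replace $\Omega,\Omega'$ in the definition of $\cS$ by open neighborhoods $D,D'$, and let $s$ be the dimension of the resulting space. Since $s\le\dim\cS+2|D\setminus\Omega|+2|D'\setminus\Omega'|$, it suffices to prove that $s\ge2|\Omega|$.

Let $P$ be the projection onto $\HH(D)\oplus\HH(-D)\oplus\HH(D')\oplus\HH(-D')$ and put
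$$\Lambda(q,p,q',p')=\frac{\ov Xq+Xp-\ov Yq'-Yp'}{|X|},\qquad A=(\Lambda,\,1-P).$$
Then $A$ is a stationary operator and $s=\dim\ker A$. Let $Q\subset\Z^d$ be a cube with $n$ sites. We extend vectors on $Q$ by zero, and use the norm $\|h\|^2=n^{-1}\sum_k|h(k)|^2$. Let $z$ be the restriction of $(X,\ov X,Y,\ov Y)$ to $Q$. The restriction $A_z$ of $A$ to $\ell^2(Q)^4$ depends only on $z$. Fix $0<\delta<|\Omega|$.

\smallskip
\emph{Step 1: a set of good configurations.}
Jensen's inequality, applied to each vector of an eigenbasis of $A_z^*A_z$, gives
$$\E\tr\exp(-tA_z^*A_z)\le n\Tr\exp(-tA^*A).$$
By Proposition~\ref{prop.dim}(iv) there is thus a $\kappa\in(0,1)$, independent of $n$, such that the expected number of singular values of $A_z$ below $\kappa$ is at most $(s+\delta/2)n$. Since $s\le4$, Markov's inequality shows that the following has probability at least $\delta/10$.
\begin{itemize}
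\item[(1)] $A_z$ has at most $(s+\delta)n$ singular values below $\kappa$.
\end{itemize}
Again by Markov's inequality, there is a $b\ge1$, independent of $n$, such that the following has probability at least $1-\delta/40$.
\begin{itemize}
\item[(2)] $\|z\|\le b$, and $|X(k)|\ge1/b$ at all but $\delta n$ sites of $Q$.
\end{itemize}
Fix $\rho\in(0,1)$ and an integer $J\ge1$, and put $r_0=\kappa\rho\sqrt\delta/(8b)$. The contribution of $Y$ to $\E\|(1-P)z\|^2$ is the mass outside $D'$ of the convolution of its spectral measure with a Fej\'er kernel. This tends to zero as $n\to\infty$, and the same holds for the other three components. So the following has probability tending to one.
\begin{itemize}
\item[(3)] $\|(1-P)z\|\le\kappa\rho^Jr_0/8$.
\end{itemize}
Let $\cG$ be the set of configurations $z$ with $|X|=|Y|>0$ on $Q$ which satisfy (1)--(3). For large $n$ it has probability at least $\delta/20$.

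\smallskip
\emph{Step 2: covering $\cG$.}
Let $z\in\cG$ and $r=\rho^jr_0$ with $0\le j<J$. Suppose that $z'\in\cG$ and that $h=z'-z=(h_1,\ov{h_1},h_2,\ov{h_2})$ has $\|h\|\le r$. Let $I$ be the set of sites of $Q$ where $|X(k)|<1/b$ or $|h(k)|>r/\sqrt\delta$. Then $|I|\le2\delta n$. Both configurations satisfy $|X|=|Y|$, so
$$\Lambda h=\frac{|h_2|^2-|h_1|^2}{|X|},\qquad\|1_{I^c}\Lambda h\|\le\frac{br^2}{\sqrt\delta}\le\frac{\kappa\rho r}8 .$$
Put $A_{z,I}=(1_{I^c}\Lambda,\,1-P)$ on $\ell^2(Q)^4$. Using (3) for $z$ and $z'$, we get $\|A_{z,I}h\|\le3\kappa\rho r/8$.

The operator $A_{z,I}-A_z$ has rank at most $2\delta n$. Hence the right singular vectors of $A_{z,I}$ with singular value below $\kappa$ span a complex space $U$ of dimension at most $(s+3\delta)n$. The vector $h$ is within $3\rho r/8$ of $U$. The conjugation $(q,p,q',p')\mapsto(\ov p,\ov q,\ov{p'},\ov{q'})$ fixes $h$ and commutes with $A_{z,I}^*A_{z,I}$. So the projection of $h$ to $U$ lies in the fixed part of $U$, whose \emph{real} dimension is at most $(s+3\delta)n$.

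The ball of radius $r$ in this real space has a $\rho r/8$-net with at most $(17/\rho)^{(s+3\delta)n}$ points. There are at most $2^n$ choices of $I$. Therefore the points of $\cG$ within distance $r$ of $z$ are covered by $(C\rho^{-s-3\delta})^n$ balls of radius $\rho r/2$, where $C$ is an absolute constant. After doubling the radii we may take the centers in $\cG$.

By (2), the set $\cG$ is covered by $C_1^n$ balls of radius $r_0$ with centers in $\cG$, where $C_1$ does not depend on $n$ or $J$. Iterating $J$ times, we cover $\cG$ by $C_1^n(C\rho^{-s-3\delta})^{Jn}$ balls of radius at most $\rho^J$.

\smallskip
\emph{Step 3: comparison with the Gaussian measure.}
The covariance $\Sigma$ of $X|_Q$ satisfies $0\le\Sigma\le1$ and $\tr\Sigma=|\Omega|n$. Parseval's identity gives $\tr\Sigma^2=|\Omega|n-o(n)$. So for large $n$ at least $(|\Omega|-\delta)n$ eigenvalues of $\Sigma$ exceed $1/2$. Bounding the Gaussian density in these complex directions, we see that a ball of radius $r\le1$ has probability at most $(2e)^nr^{2(|\Omega|-\delta)n}$. Hence
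$$\delta/20\le(2eC_1)^n\big(C\rho^{2|\Omega|-s-5\delta}\big)^{Jn}.$$
Letting $n\to\infty$ and then $J\to\infty$ gives $C\rho^{2|\Omega|-s-5\delta}\ge1$. This holds for every $\rho\in(0,1)$, so $s\ge2|\Omega|-5\delta$. Finally let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.complex}}
By Proposition~\ref{prop.syzygy}, the projection of $\cS$ to the coordinates $(q',p')$ is injective. Proposition~\ref{prop.tangent} then gives $|\Omega'|=|\Omega|$ and $\dim\cS=2|\Omega|$. For a ball $D\subset-\Omega'$ define
$$\cR(D)=\big\{(p',p,q)\in\HH(D)\oplus\HH(-\Omega)\oplus\HH(\Omega) : Yp'=Xp+\ov Xq\big\}.$$
This is the kernel of the projection of $\cS$ to $\HH(\Omega')\oplus\HH((-\Omega')\setminus D)$, so its dimension is at least $|D|$. It also projects injectively to $\HH(D)$. Hence $\dim\cR(D)=|D|$, and the image of $\cR(D)$ in $\HH(D)$ is dense.

\begin{lemma}\label{lem.transport}
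Let $a\in\R^d$. If $D+ta\subset-\Omega'$ for all $t\in[0,1]$, then $e_a\cR(D)=\cR(D+a)$ almost surely.
\end{lemma}

\begin{proof}
Let $n$ be large and put $\eps=\|a\|_\infty/n$ and $D_j=D+ja/n$. Both $e_{a/n}\cR(D_{j-1})$ and $\cR(D_j)$ have dimension $|D|$, and both are contained in
$$\big\{(p',p,q)\in\HH(D_j)\oplus\HH(-\Omega_\eps)\oplus\HH(\Omega_\eps) : Yp'=Xp+\ov Xq\big\}.$$
By Proposition~\ref{prop.syzygy} this space has dimension at most $|D|+(2\eps)^d$. So the two subspaces meet in codimension at most $(2\eps)^d$. It follows that the intersection of the $n+1$ spaces $e_{-ja/n}\cR(D_j)$ has codimension at most $n(2\|a\|_\infty/n)^d$ in each of them. Since $d\ge2$, this tends to zero. Thus $\cR(D)\cap e_{-a}\cR(D+a)$ has dimension $|D|$, and Proposition~\ref{prop.dim}(i) applies.
\end{proof}

Fix an interior point $t_0$ of $-\Omega'$, and let $D_r$ be the ball of small radius $r$ about $t_0$. Let $A_r\subset\T^d$ be the set of $a$ such that $D_r$ can be moved to $D_r+a$ along a polygonal path without leaving $-\Omega'$. The interior of $\Omega'$ is connected, so $t_0+A_r$ increases to the interior of $-\Omega'$ as $r\downarrow0$. Put
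$$E_r=\{t : t+A_r\subset-\Omega\},\qquad E_r'=\{t : t+A_r\subset\Omega\}.$$
Apply Lemma~\ref{lem.transport} along paths to a countable dense subset of $A_r$. Almost surely, every $(p',p,q)\in\cR(D_r)$ then satisfies
\begin{equation}\label{eq.supports}
p\in\HH(E_r),\qquad q\in\HH(E_r').
\end{equation}

An inclusion between translates of masks of equal volume is an equality. So as $r\downarrow0$ the compact sets $E_r$ and $E_r'$ decrease to
$$E=\{t_0+a : \Omega'=a+\Omega\},\qquad E'=\{t_0+a : \Omega'=a-\Omega\}.$$
By asymmetry, at most one of these sets is non-empty, and it is then a single point. If both were empty, then $E_r$ and $E'_r$ would be empty for small $r$. Since $Y$ vanishes nowhere, \eqref{eq.supports} would give $\cR(D_r)=0$, which is false.

Suppose that $E=\{t_0+a\}$, and let $u=Y/X$. For small $r$ the set $E_r'$ is empty, so the relations in $\cR(D_r)$ read $up'=p$. The sequence $u$ is unimodular, and the $p'$ which occur are dense in $\HH(D_r)$. Hence $u\HH(D_r)\subset\HH(E_r)$. Now $e_{t_0}$ is a bounded pointwise limit of elements of $\HH(D_r)$. Therefore $ue_{t_0}$ is the sequence of Fourier coefficients of a distribution supported in $E_r$. Letting $r\to0$ along a sequence, we find that this distribution is supported at $t_0+a$. So $u$ is a polynomial times $e_a$. The polynomial is bounded on $\Z^d$, so it is constant, and we are in case (i).

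If $E'=\{t_0+a\}$, the same argument applied to $u=Y/\ov X$ gives case (ii). \qed

\section{Phase retrieval for real densities -- proof of Theorem~\ref{thm.real}}\label{sec.real}

\subsection{The histogram and the third moment}
Proposition~\ref{prop.reduction} leaves at most $e^{\gamma N}$ candidates $f_u$. We first show that the histograms of all of them are close to their expectations. We use Talagrand's inequality \cite{Talagrand} in the following form. If $\xi$ has independent coordinates in $[-b,b]$ and $\Psi$ is convex and $L$-Lipschitz, then
$$\Prob\big(|\Psi(\xi)-\E\Psi(\xi)|>t\big)\le C\exp\big(-ct^2/(bL)^2\big)$$
for absolute constants $C,c>0$.

\begin{lemma}\label{lem.concentration}
Let $\psi\colon\R\to\R$ be a difference of two convex Lipschitz functions, and let $\eta>0$. There is a $\gamma>0$ with the following property. If $\cU_R$ are deterministic sets of at most $e^{\gamma N}$ phase functions, then with high probability
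$$\Big|\int\psi(f_u)-\E\int\psi(f_u)\Big|\le\eta\qquad\text{for all }u\in\cU_R .$$
\end{lemma}

\begin{proof}
We may assume that $\psi$ is convex and $1$-Lipschitz. Let $n=m\lceil JR\rceil$ with $J\ge3$. Cut $\Omega$ into cubes $Q$ of side $1/n$, with lowest corners $s_Q$. The variables $\xi_Q=n^{d/2}\mu(Q)$ are independent, and by \eqref{eq.cumulants} their fourth moments are bounded independently of $R$. Put
$$f'=n^{-d/2}\sum_Q\xi_QK(s_Q-\cdot).$$
Define $f''$ in the same way, with $\xi_Q1_{|\xi_Q|\le b}$ in place of $\xi_Q$. Since $n>2R$, Parseval's identity on the grid shows that the linear map $\xi\mapsto f'$ has norm at most $N^{-1/2}$.

We have $f-f'=\int\varphi\,d\mu$, where $\varphi(s)=K(s-\cdot)-K(s_Q-\cdot)$ for $s\in Q$. Here $\|\varphi(s)\|_2=O(1/J)$, and the covariance of $f-f'$ has norm $O(1/N)$ because those of $f$ and $f'$ do. So $\|f-f'\|_2^2$ has mean $O(J^{-2})$, and its variance tends to zero by \eqref{eq.variance}. Also
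$$\|f'-f''\|_2^2\le N^{-1}\sum_Q\xi_Q^21_{|\xi_Q|>b}.$$
The right side has mean $O_J(b^{-2})$ and variance $O_J(1/N)$. We can therefore choose $J$ and then $b$ so that $\|f-f''\|_2\le\eta/3$ both in expectation and with high probability.

Define $f''_u$ by multiplying the coefficients of $f''$ by $u$. Then $\|f_u-f_u''\|_2=\|f-f''\|_2$ for every $u$. For fixed $u$, the integral $\int\psi(f_u'')$ is a convex $N^{-1/2}$-Lipschitz function of the truncated variables. It deviates from its mean by more than $\eta/3$ with probability at most $C\exp(-c\eta^2N/(9b^2))$. A union bound completes the proof.
\end{proof}

The next lemma is a version for a ball of the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. For a phase function $u$ put
$$\operatorname{def}(u)=N^{-2}\sum_{h,\,k,\,h+k\in B}|u(h)u(k)-u(h+k)|^2 .$$

\begin{lemma}\label{lem.character}
For every $\beta>0$ there is an $\alpha>0$ such that, for large $R$, every phase function with $\operatorname{def}(u)\le\alpha$ satisfies $\|u-e_a\|_B\le\beta$ for some $a\in\T^d$.
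\end{lemma}

\begin{proof}
Consider a sequence with $R\to\infty$ and $\operatorname{def}(u)\to0$. It suffices to find a subsequence along which $\min_a\|u-e_a\|_B\to0$. Let $U=\sum_ku(k)e_k$. Then $\int U^2=N$, while
$$\int U^3=\sum_{h,\,k,\,h+k\in B}u(h)u(k)\ov{u(h+k)}\ge cN^2$$
for some $c>0$. So $\|U\|_\infty\ge cN$. After multiplying $u$ by a character, we may assume that $|\sum_ku(k)|\ge cN$. Along a subsequence, the measures $\nu_R=N^{-1}\sum_ku(k)\delta_{k/R}$ converge weakly to $v\,dy$. Here $dy$ is normalized Lebesgue measure on the open unit ball $\mathbb B$, and $v$ is bounded and not zero.

Take $\varphi\in C_c(\mathbb B)$ with $\int v\varphi\ne0$, and let $O_\varphi=\{y\in\mathbb B : y+\supp\varphi\subset\mathbb B\}$. Multiply $u(h)u(k)-u(h+k)$ by $\varphi(k/R)/N$ and sum over $k$. By the Cauchy--Schwarz inequality,
$$u(h)\int\varphi\,d\nu_R-\int\varphi(\cdot-h/R)\,d\nu_R\longrightarrow0$$
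in mean square over the $h\in B$ with $h/R\in O_\varphi$. The functions $y\mapsto\int\varphi(\cdot-y)\,d\nu_R$ converge uniformly. So on $O_\varphi$ the function $u(h)$ is asymptotic in mean square to a continuous function of $h/R$. That function is unimodular and agrees almost everywhere with $v$.

The set $O_\varphi$ is a neighborhood of $0$. We may therefore repeat the argument with $\varphi$ supported arbitrarily close to $0$, and the sets $O_\varphi$ then exhaust $\mathbb B$. Thus $v$ is continuous and unimodular on $\mathbb B$, and $\|u-v(\cdot/R)\|_B\to0$. Since $\operatorname{def}(u)\to0$, we have $v(y)v(y')=v(y+y')$ whenever $y,y',y+y'\in\mathbb B$. Hence $v(y)=e^{2\pi ib\cdot y}$ for some $b\in\R^d$, and $\|u-e_{b/R}\|_B\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.real}(i)]
By \eqref{eq.cumulants}, every phase function satisfies
$$\E\int f_u^3=\frac{|\Omega|}{\sqrt{\lambda N}}\int K_u^3,\qquad\E\int f_u^4\le C_0:=3(1+\tau^2)^2+\lambda^{-1}.$$
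Expanding $\int K_u^3$, which is real, gives
\begin{equation}\label{eq.cochran}
\E\int f^3-\E\int f_u^3=\frac{|\Omega|}{2\sqrt\lambda}\operatorname{def}(u).
\end{equation}

Let $\eps>0$. For every phase function $u$ and all $a$ and $b>0$ we have
$$\|(u-e_a)F\|_B^2\le b\|u-e_a\|_B^2+4N^{-1}\sum_{k\in B}(|F(k)|^2-b)_+ .$$
By Lemma~\ref{lem.local}, the last term converges in probability to a limit which is small when $b$ is large. So there is a $\beta>0$ such that, with high probability, $\|u-e_a\|_B\le\beta$ implies $\|f_u-f(\cdot-a)\|_2<\eps/2$. Take the corresponding $\alpha$ from Lemma~\ref{lem.character}, and put $\eta=|\Omega|\alpha/(10\sqrt\lambda)$.

Let $A=C_0/\eta$. Let $\psi(y)=y^3$ on $[-A,A]$, continued along its tangent lines. This function is $3A^2$-Lipschitz, and it is a difference of two convex Lipschitz functions. Moreover $|\psi(y)-y^3|\le y^4/A$, so
$$\Big|\E\int\psi(f_u)-\E\int f_u^3\Big|\le\eta\qquad\text{for every }u.$$
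Choose $\gamma\le\min(\eps/2,\ \eta/(6A^2))$ small enough for Lemma~\ref{lem.concentration}. Then take $\sigma\le\gamma$ and $\cU_R$ from Proposition~\ref{prop.reduction}.

With high probability the following applies to every $\sigma$-solution $g$. There is a $u\in\cU_R$ with $\dist(f_u,g)\le\gamma$. By (c),
$$\Big|\int\psi(f_u)-\int\psi(f)\Big|\le3A^2(\gamma+\sigma)\le\eta .$$
Applying Lemma~\ref{lem.concentration} to $u$ and to $1$, we see that the left side of \eqref{eq.cochran} is at most $5\eta$. Hence $\operatorname{def}(u)\le\alpha$, and so $\dist(f,f_u)<\eps/2$. Therefore $\dist(f,g)<\eps$.
\end{proof}

\subsection{Non-uniqueness below \texorpdfstring{$50\%$}{50 percent} solvent}
Now let $|\Omega|>1/2$ and $\tau>0$. We will show that the intensities, together with a positive fraction of the phases, have a joint density of size at most $e^{O(N)}$ outside an event of small probability. This leaves no room for those phases to be determined by the intensities. In this subsection $C,c>0$ denote constants which depend only on $\Omega$ and $\tau$.

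\begin{lemma}\label{lem.riesz}
There are a prime $p\ge5$ and a surjective homomorphism $j\colon\Z^d\to\Z/p\Z$ with the following property. If $j$ takes at most $(p+3)/2$ values on a finite set $Z\subset\Z^d$, then for all complex $a_k$,
$$\int_\Omega\Big|\sum_{k\in Z}a_ke_k\Big|^2\ge c\sum_{k\in Z}|a_k|^2 .$$
\end{lemma}

\begin{proof}
Let $v=(1,q,\dots,q^{d-1})$ with $q=\lfloor p^{1/d}\rfloor$, and let $j(k)=k\cdot v\bmod p$. For fixed $k\ne0$ we have $0<|k\cdot v|<p$ when $p$ is large. So the cyclic group generated by $v/p$ becomes equidistributed in $\T^d$, and the diameter of its Voronoi cell $D$ tends to zero. Fix $p$ so large that the set $S$ of points $s$ of this group with $s+D\subset\Omega$ has at least $(p+3)/2$ elements.

Write $\sum a_ke_k=\sum_l\varphi_l$, where $\varphi_l$ collects the terms with $j(k)=l$. Then $\varphi_l(t+nv/p)=e^{2\pi iln/p}\varphi_l(t)$. By Chebotarev's theorem \cite{SL}, every minor of the matrix $(e^{2\pi iln/p})_{0\le l,n<p}$ is non-zero. Hence
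$$\sum_{s\in S}\Big|\sum_l\varphi_l(t+s)\Big|^2\ge c\sum_l|\varphi_l(t)|^2 .$$
Integrate over $t\in D$, using $\int_D|\varphi_l|^2=p^{-1}\|\varphi_l\|_2^2$.
\end{proof}

Choose $B_+\subset B$ containing one point of each pair $\pm k$, in such a way that $j(B_+)\subset\{0,\dots,(p-1)/2\}$. Let $B_1=\{k\in B : j(k)=1\}$ and $B_2=B_+\setminus B_1$. For large $R$ we have $|B_1|\ge N/(2p)$. The set $Z=B_+\cup(-B_1)$ satisfies the hypothesis of Lemma~\ref{lem.riesz}. Put $n=|Z|\le N$ and define $\Phi\colon\cP_R\to\R^n$ by
$$\Phi(f)=\Big(\big(|F(k)|^2\big)_{k\in B_2},\ \big(\operatorname{Re}F(k),\operatorname{Im}F(k)\big)_{k\in B_1}\Big).$$

\begin{proposition}\label{prop.density}
For every $t>0$ and every Borel set $E\subset\R^n$,
$$\Prob(\Phi(f)\in E)\le C/t+e^{tN}C^N|E| .$$
\end{proposition}

\begin{proof}
Let $\cH$ be $\cP_R$ with the inner product of $L^2(\Omega)$, and let $\ell_k(w)=\int_\Omega we_k$ on its complexification $\cH_\C$. Conditionally on the atoms, $F(k)=F_0(k)+\tau\ell_k(w)$, where $F_0$ is fixed and $w$ is a standard Gaussian vector in $\cH$. By Lemma~\ref{lem.riesz}, the map $(\ell_k)_{k\in Z}$ has a right inverse $\Theta\colon\C^Z\to\cH_\C$ with $\|\Theta\|\le C$. Let $\Delta(w)$ be the determinant of the $n\times n$ matrix with rows
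$$\big(F(-k)\ell_k+F(k)\ell_{-k}\big)\circ\Theta\quad(k\in B_2),\qquad\ell_k\circ\Theta\quad(k\in\pm B_1).$$
Up to a constant factor of modulus between $C^{-N}$ and $C^N$, this is $\det(D_w\Phi\circ\Theta)$. Use orthonormal coordinates on $\cH$. By the Cauchy--Binet formula, one of the at most $2^N$ maximal minors of $D_w\Phi$ has modulus at least $C^{-N}|\Delta(w)|$.

We claim that $\E\log|\Delta(w)|\ge-CN$. The polynomial $\Delta$ has degree at most $|B_2|$, and its homogeneous part $\Delta_0$ of that degree is obtained by setting $F_0=0$. Let $w'$ be an independent copy of $w$, and let $\zeta=(w-iw')/2$. The trigonometric polynomial $\theta\mapsto\Delta(w\cos\theta+w'\sin\theta)$ has leading coefficient $\Delta_0(\zeta)$. Jensen's formula therefore gives
$$\E\log|\Delta(w)|\ge\E\log|\Delta_0(\zeta)| .$$
Let $\zeta_0$ be the orthogonal projection of $\zeta$ to $\cH_0=\bigcap_{k\in B_2}\ker\ell_k\subset\cH_\C$. The law of $\zeta$ does not change when $\zeta-\zeta_0$ is multiplied by $e^{i\theta}$. A second use of Jensen's formula gives
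$$\E\log|\Delta_0(\zeta)|\ge\E\log|\Delta_0(\zeta_0)| .$$
On $\cH_0$ the matrix defining $\Delta_0$ is diagonal, and $\Delta_0=\prod_{k\in B_2}\tau\ell_{-k}$. The norm of $\ell_{-k}$ on $\cH_0$ is the distance in $L^2(\Omega)$ from $e_{-k}$ to the span of $\{e_l : l\in B_2\}$. This is at least $c$, by Lemma~\ref{lem.riesz} applied to $B_2\cup\{-k\}$. So each factor is a complex Gaussian with variance bounded below, which proves the claim.

We now average over the atoms as well. Hadamard's inequality gives $|\Delta|\le C^N\prod_{k\in B_2}(1+|F(k)|)$, so the positive part of $\log|\Delta|$ has mean at most $CN$. By the claim, so does the negative part. Hence
$$\Prob(|\Delta|<e^{-tN})\le C/t .$$

Finally, fix one maximal minor, and condition on the atoms and on the $N-n$ coordinates of $w$ which do not index its columns. As a function of the remaining $n$ coordinates, $\Phi$ has degree at most two. By B\'ezout's theorem each point has at most $2^n$ preimages at which the minor is non-zero. The Gaussian density is at most $1$. By the area formula, the probability that $\Phi(f)\in E$ and that this minor has modulus at least $C^{-N}e^{-tN}$ is at most $2^nC^Ne^{tN}|E|$. Summing over the minors completes the proof.
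\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.real}(ii)]
Let $\eps\in(0,1)$, $\sigma>0$ and $b^2=2+\tau^2$. Let $\cG$ be the set of $f\in\cP_R$ with $\|f\|_2\le b$ and $\|f\|_{L^2(\T^d\setminus\Omega)}\le\sigma$ for which there is no $g$ as in the statement. It is relatively open in a compact set, so $\Phi(\cG)$ is a Borel set. By Lemma~\ref{lem.local}(i), the random map satisfies the two norm bounds with high probability. It remains to bound $\Prob(f\in\cG)$.

The probability measures on $\R$ with second moment at most $b^2$ form a compact set in the Wasserstein metric $W_1$, which is the metric in condition (c). So we can divide $\cG$ into classes, whose number is bounded independently of $R$, such that any two maps in one class satisfy (c). If two such maps also have the same amplitudes, then each is a $\sigma$-solution for the other. By the definition of $\cG$ their distance is less than $\eps$. Moreover
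$$\|f(\cdot+a)-f(\cdot+a')\|_2\le2\pi Rb\,|a-a'| .$$
Hence the maps in $\cG$ with given amplitudes lie in at most $C_{\sigma,\eps}R^d$ balls of radius $2\eps$, whose centers have those same amplitudes.

Write $F(k)=\sqrt{I_k}\,e^{i\phi_k}$. Within one of these balls, whose center has phases $\phi^0_k$,
$$\sum_{k\in B_1}I_k\,|e^{i\phi_k}-e^{i\phi^0_k}|^2\le4\eps^2N .$$
The set of $(\phi_k)_{k\in B_1}$ satisfying this inequality has measure at most
$$e^N\prod_{k\in B_1}\int_{-\pi}^{\pi}\exp\Big(-\frac{I_k|e^{i\phi}-1|^2}{4\eps^2}\Big)d\phi\le e^N\prod_{k\in B_1}\frac{C\eps}{\sqrt{I_k}} .$$
We integrate this bound over the intensities $(I_k)_{k\in B_+}$. They satisfy $\sum I_k\le b^2N$, so we may insert the factor $\exp(b^2N-\sum I_k)\ge1$. This gives
$$|\Phi(\cG)|\le C_{\sigma,\eps}R^d\,C^N\eps^{N/(2p)} .$$
By Proposition~\ref{prop.density},
$$\Prob(f\in\cG)\le C/t+C_{\sigma,\eps}R^d\big(Ce^t\eps^{1/(2p)}\big)^N .$$
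Choose $t$ with $C/t\le\eta/2$, and then $\eps$ with $Ce^t\eps^{1/(2p)}\le1/2$. These choices do not depend on $\sigma$, and the last term tends to zero as $R\to\infty$.
\end{proof}

\section{Future directions}
The main use of the assumption that the envelope is a union of voxels is in Proposition~\ref{prop.syzygy}. To extend Theorem~\ref{thm.complex} to envelopes with curved boundaries, it would suffice to prove the weaker bound $\dim\Syz(X,\ov X;\Omega_\eps)=o(\eps)$. We have treated only crystals without space group symmetry. It would be particularly interesting to include non-crystallographic symmetry, for which the counts of \cite{Crowther,Bricogne,MA} predict that less solvent is needed. Our arguments also leave open the case $|\Omega|=1/2$ and the converse for $\tau=0$ at low resolution. Finally, the proof shows that the information which determines the phases is local in reciprocal space, apart from one global alignment. It is natural to ask whether this locality leads to a polynomial time algorithm which works down to $50\%$ solvent.

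\begin{thebibliography}{99}

\bibitem{ABDE}
T.~Amir, T.~Bendory, N.~Dym, and D.~Edidin.
The stability of generalized phase retrieval problem over compact groups.
{\em Appl. Comput. Harmon. Anal.}, 82:101838, 2026.

\bibitem{BEGM}
A.~H. Barnett, C.~L. Epstein, L.~F. Greengard, and J.~F. Magland.
Geometry of the phase retrieval problem.
{\em Inverse Problems}, 36:094003, 2020.

\bibitem{BDES}
T.~Bendory, N.~Dym, D.~Edidin, and A.~Suresh.
Phase retrieval with semi-algebraic and ReLU neural network priors.
arXiv preprint, 2023.

\bibitem{BE}
T.~Bendory and D.~Edidin.
Toward a mathematical theory of the crystallographic phase retrieval problem.
{\em SIAM J. Math. Data Sci.}, 2:809--839, 2020.

\bibitem{BLR}
M.~Blum, M.~Luby, and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems.
{\em J. Comput. System Sci.}, 47:549--595, 1993.

\bibitem{Bricogne}
G.~Bricogne.
Geometric sources of redundancy in intensity data and their use for phase determination.
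{\em Acta Cryst.}, A30:395--405, 1974.

\bibitem{BS}
Yu.~M. Bruck and L.~G. Sodin.
On the ambiguity of the image reconstruction problem.
{\em Opt. Commun.}, 30:304--308, 1979.

\bibitem{Cochran}
W.~Cochran.
A relation between the signs of structure factors.
{\em Acta Cryst.}, 5:65--67, 1952.

\bibitem{Connelly}
R.~Connelly.
Generic global rigidity.
{\em Discrete Comput. Geom.}, 33:549--563, 2005.

\bibitem{Crowther}
R.~A. Crowther.
The use of non-crystallographic symmetry for phase determination.
{\em Acta Cryst.}, B25:2571--2580, 1969.

\bibitem{ES}
D.~Edidin and A.~Suresh.
The generic crystallographic phase retrieval problem.
arXiv preprint, July 2023.

\bibitem{EM}
V.~Elser and R.~P. Millane.
Reconstruction of an object from its symmetry-averaged diffraction pattern.
{\em Acta Cryst.}, A64:273--279, 2008.

\bibitem{GK}
B.~C. Geiger and T.~Koch.
On the information dimension of stochastic processes.
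arXiv:1702.00645, 2017.

\bibitem{GR}
S.~Ghosh and P.~Rigollet.
Sparse multi-reference alignment: phase retrieval, uniform uncertainty principles and the beltway problem.
{\em Found. Comput. Math.}, 23:1851--1898, 2023.

\bibitem{Hayes}
M.~H. Hayes.
The reconstruction of a multidimensional sequence from the phase or magnitude of its Fourier transform.
{\em IEEE Trans. Acoust. Speech Signal Process.}, 30:140--154, 1982.

\bibitem{HS}
H.~He and W.-P. Su.
Direct phasing of protein crystals with high solvent content.
{\em Acta Cryst.}, A71:92--98, 2015.

\bibitem{KM}
R.~L. Kingston and R.~P. Millane.
A general method for directly phasing diffraction data from high-solvent-content protein crystals.
{\em IUCrJ}, 9:648--665, 2022.

\bibitem{Lueck}
W.~L\"uck.
{\em $L^2$-invariants: theory and applications to geometry and $K$-theory}.
Springer, Berlin, 2002.

\bibitem{MSC}
J.~Miao, D.~Sayre, and H.~N. Chapman.
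Phase retrieval from the magnitude of the Fourier transforms of nonperiodic objects.
{\em J. Opt. Soc. Am. A}, 15:1662--1669, 1998.

\bibitem{MA}
R.~P. Millane and R.~D. Arnal.
Uniqueness of the macromolecular crystallographic phase problem.
{\em Acta Cryst.}, A71:592--598, 2015.

\bibitem{MZ}
D.~Mirandola and G.~Z\'emor.
Critical pairs for the product Singleton bound.
{\em IEEE Trans. Inform. Theory}, 61:4928--4937, 2015.

\bibitem{Sayre}
D.~Sayre.
Some implications of a theorem due to Shannon.
{\em Acta Cryst.}, 5:843, 1952.

\bibitem{SL}
P.~Stevenhagen and H.~W. Lenstra, Jr.
Chebotar\"ev and his density theorem.
{\em Math. Intelligencer}, 18(2):26--37, 1996.

\bibitem{Takesaki}
M.~Takesaki.
{\em Theory of operator algebras I}.
Springer, New York, 1979.

\bibitem{Talagrand}
M.~Talagrand.
A new look at independence.
{\em Ann. Probab.}, 24:1--34, 1996.

\bibitem{Wang}
B.-C. Wang.
Resolution of phase ambiguity in macromolecular crystallography.
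{\em Methods Enzymol.}, 115:90--112, 1985.

\bibitem{Wilson}
A.~J.~C. Wilson.
The probability distribution of X-ray intensities.
{\em Acta Cryst.}, 2:318--321, 1949.

\bibitem{ZM}
K.~Y.~J. Zhang and P.~Main.
Histogram matching as a new density modification technique for phase refinement and extension of protein molecules.
{\em Acta Cryst.}, A46:41--46, 1990.

\bibitem{ZZ}
R.~Zhang and H.~Zhang.
Stability of sparse crystallographic phase retrieval.
arXiv:2611.40405, 2026.

\end{thebibliography}

\end{document}
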